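# The weak-regular zero-sum invariant: exact values and order of magnitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang determined the zero-sum invariant $\mathsf N(C_p\oplus C_{np})$ when $p$ is odd and is the smallest prime divisor of $np$. We determine it for every prime $p$ and every $n\ge3$. We also improve Yang's general lower bound. The new bound is correct up to an absolute constant factor for every finite abelian group, and we characterize the noncyclic groups of large exponent for which it is exact. Along the way we prove a conjecture of Qu and Han on additive bases.

## 1. Introduction

Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$, and let $m=n_r$ be its exponent. Write a sequence over $G$ as $S=g_1^{v_1}\cdots g_k^{v_k}$, with distinct $g_i$ and $v_i\ge1$. We call the $g_i^{v_i}$ its *blocks*.

Call $S$ *bad* if $v_i\le\operatorname{ord}(g_i)$ for all $i$ and no zero-sum subsequence contains a whole block. The invariant $\mathsf N(G)$ of Gao et al. [3] is one more than the maximal length of a bad sequence.

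### Previous results

For $l\ge3$, Gao et al. [3, II, Theorem 1.1] proved that
$$2l-a-b+1\le \mathsf N(C_l)\le 2l-\lceil2\sqrt{l+1}\,\rceil+1 \tag{1}$$
for all positive integers $a,b$ with $ab>l$ and $\gcd(a,l)=1$. The upper bound is attained when $l$ is prime. They also proved $\mathsf N(C_p^2)=2\mathsf N(C_p)-1$ for primes $p$, and determined $\mathsf N(C_2^r)$ and $\mathsf N(C_3^r)$.

Jiang and Yang [6] showed that the upper bound in (1) exceeds $\mathsf N(C_l)$ by at most one. Newton and Yang [7] have just shown that it is attained unless $l=(6t-3)^2-3$ for an integer $t$.

Yang [13] proved the following lower bound, whose second term is from [3]:
$$\mathsf N(G)\ge\max\Big\{r(m-1)+1,\ 1+\sum_i(\mathsf N(C_{n_i})-1)\Big\}.\tag{2}$$
Yang's main theorem gives $\mathsf N(C_p\oplus C_{np})=2np-1$, with the extremal sequences, when $n\ge2$ and $p\ge3$ is the smallest prime divisor of $np$. To my knowledge, no other families of noncyclic groups have been settled, and the order of magnitude of $\mathsf N(G)$ was unknown.

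### New results

**Theorem 1.** *Let $p$ be any prime. Suppose that $n\ge3$, or that $n=2$ and $p>100$. Then*
$$\mathsf N(C_p\oplus C_{np})=\max\{2np-1,\ \mathsf N(C_{np})+\mathsf N(C_p)-1\}.$$
*If the first term is strictly larger, as it is whenever $n\ge p$, then the longest bad sequences are exactly the $g^{np-1}h^{np-1}$ with $\operatorname{ord}(g)=\operatorname{ord}(h)=np$ and $\langle g\rangle\ne\langle h\rangle$. The formula is false for $(p,n)=(7,2)$.*

Yang's hypotheses force $n\ge p\ge3$, so Theorem 1 contains Yang's main theorem. By [7], the formula is fully explicit. Among all groups $C_p\oplus C_{np}$, only those with $n=2$ and $p<100$ are left.

For general $G$ and a prime $p\mid m$, let $r_p$ be the rank of the Sylow $p$-subgroup. Put $\rho=\sum_{p\mid m}(r_p-1)$, so that $\rho\ge r-1$. Define
$$\lambda=\begin{cases}r&\text{if }\rho=r-1,\\ r+1/p&\text{if }\rho=r,\text{ where $p$ is the least prime with }r_p=r,\\ \rho&\text{if }\rho>r,\end{cases}$$
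and put $\Lambda(G)=\lfloor\lambda(m-1)\rfloor$. Let $\mathsf D(G)$ be the Davenport constant.

**Theorem 2.** *For every nontrivial finite abelian group,*
$$\Lambda(G)+1\le\mathsf N(G)\le(\rho+6r)m+4\mathsf D(G).$$

Wang [12] proved that $\mathsf D(G)\le\frac{16}5rm$. Hence, with absolute constants,
$$\tfrac12\lambda m\le \mathsf N(G)\le20\lambda m,\qquad \mathsf N(G)=(\rho+O(r))\,m .$$
For example, $\mathsf N(C_m^2)=(\omega(m)+O(1))m$, where $\omega(m)$ is the number of distinct prime divisors of $m$. The bound (2) is below $4m$ for these groups.

**Theorem 3.** *Let $G$ be noncyclic and put $Q=|G|/m$. Then $\mathsf N(G)\le\Lambda(G)+1+2Q^4$. If $m\ge3Q^5$, then $\mathsf N(G)=\Lambda(G)+1$ if and only if $n_{r-1}$ is squarefree.*

For instance, for large $m$ divisible by $p$, $6$ and $30$ respectively,
$$\mathsf N(C_p^{r-1}\oplus C_m)=r(m-1)+1\ \ (r\ge2),\quad \mathsf N(C_6\oplus C_m)=\tfrac52m-2,\quad \mathsf N(C_{30}\oplus C_m)=3m-2 .$$

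A sequence is *regular* if it has fewer than $|H|$ terms in each proper subgroup $H$. Let $c_0(G)$ be the least $l$ such that the nonempty subsequence sums of every regular sequence of length at least $l$ cover $G$.

**Theorem 4.** *If $n\ge2$ and $p$ is the smallest prime divisor of $np$, then $c_0(C_p\oplus C_{np})=np+2p-3$.*

Qu and Han [9] conjectured this and proved it when $n$ is a power of $p$. Qu and Li [10] proved it for $p=3$ and $n\ge5$ prime; see also [11]. Yang [13] obtained the upper bound $np+p^2-p-1$ for odd $p$.

Two devices come from [13]: deleting a shortest block, and spreading subsums over cosets before applying Kneser's theorem. The pigeonhole argument in Section 5 is in the spirit of Eisenbrand and Shmonin [2]. Irredundant sets were used for related support bounds in [1].

## 2. Preliminaries

Put $\mathsf b(G)=\mathsf N(G)-1$. Let $\Sigma(S)$ be the set of subsequence sums of $S$, **including the empty sum**. Let $S_H$ be the subsequence of terms lying in $H$.

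Deleting blocks from a bad sequence leaves it bad. Each block $g^v$ of a bad sequence $S$ satisfies $v<\operatorname{ord}(g)$ and $-vg\notin\Sigma(Sg^{-v})$. In particular, $g$ is not in the stabilizer of $\Sigma(Sg^{-v})$.

Call $R$ *aperiodic* if it has no zero term and $\Sigma(R)$ has trivial stabilizer. Let $\mathsf a(G)$ be the maximal length of an aperiodic sequence over $G$. We use three standard facts.

**(F1)** Subsequences of an aperiodic sequence $R$ are aperiodic. Each successive term therefore enlarges the set of sums, so $|\Sigma(R)|\ge|R|+1$. Hence $\mathsf a(G)\le|G|-2$ for $G\neq0$.

**(F2)** Let $K\le G$, and suppose that $\Sigma(R)+K\ne G$ has stabilizer $L$. The terms of $R$ outside $L$ map to an aperiodic sequence over $G/L$. Their number is thus at most
$$\mathsf a(G/L)\le\min\{[G:L]-2,\ \mathsf a(G)\},$$
where we use that $G/L$ embeds in $G$. In particular, if $K$ has prime index $p$, the sums of any $p-1$ terms outside $K$ meet every coset of $K$.

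**(F3)** If $R=R_1\cdots R_s$ is aperiodic, Kneser's theorem gives $|\Sigma(R)|\ge1+\sum_i(|\Sigma(R_i)|-1)$.

The next lemma extends a lemma of [13] on cyclic groups.

**Lemma 5.** *Let $G\ne0$. A bad sequence $S$ with $\Sigma(S)\ne G$ has length at most $|G|-2$. Consequently $\mathsf b(G)\le2|G|-3$.*

*Proof.* The second statement follows from the first by deleting one block. For the first, use induction on $|G|$, and let $d$ be the order of the stabilizer of $\Sigma(S)$. If $d=1$, apply (F1). Otherwise $2\le d\le|G|/2$, and (F2) gives
$$|S|\le(2d-3)+(|G|/d-2)\le|G|-2,$$
by convexity in $d$. ∎

## 3. Aperiodic sequences over $C_p\oplus C_{np}$

In Sections 3 and 4, $G=C_p\oplus C_m$ with $p$ prime and $m=np$. Thus $pG\cong C_n$ and $G/pG\cong C_p^2$.

Call a subgroup of index $p$ a *hyperplane*. Every hyperplane contains $pG$, and each $g\notin pG$ lies in exactly one, namely $H_g=\langle g\rangle+pG$. Call a sequence *spread* if it has at least $p-1$ terms outside each hyperplane.

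**Lemma 6.** *Let $T_0$ be aperiodic and spread, with $|\Sigma(T_0)|<p(|T_0|-p+2)$. Then there are a subsequence $T$ and a hyperplane $H$ such that the group $L$ generated by $T$ has index prime to $p$, and $\Sigma(T)$ contains a coset of $H\cap L$.*

*Proof.* Let $T$ be a minimal subsequence satisfying the same hypotheses, and put $A=\Sigma(T)$.

If exactly $p-1$ terms of $T$ lay outside some hyperplane $H$, then $A$ would contain a translate of $\Sigma(T_H)$ in every coset of $H$. This would give $|A|\ge p(|T_H|+1)=p(|T|-p+2)$, which is false. So $Tt^{-1}$ is spread for every term $t$. By minimality,
$$|\Sigma(Tt^{-1})|\ge p(|T|-p+1)>|A|-p.$$
Since $\Sigma(Tt^{-1})+t\subseteq A$, fewer than $p$ elements $x\in A$ have $x+t\notin A$. Therefore:

$(*)$ For each term $t$ of $T$, every hyperplane containing $t$ has a coset $D$ such that $A\cap D$ is invariant under translation by $t$.

As $T$ is spread, it has terms $g,h\notin pG$ with $H_g\ne H_h$. Let $D_g,D_h$ be the cosets that $(*)$ gives for them.

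Invariance transfers between cosets as follows. Let $f\in\{g,h\}$ and $u\in pG$. Suppose that $A\cap D$ is $u$-invariant for some coset $D$ of a hyperplane other than $H_f$. Then $A\cap D_f$ is also $u$-invariant. Indeed, given $x\in A\cap D_f$, choose $i$ with $x+if\in D$. Then $x+if$, $x+if+u$ and $x+u$ lie successively in $A\cap D_f$.

Now let $t$ be any term. By $(*)$, some $A\cap D$ is invariant under $pt$. Transfer this invariance to $D_g$, passing through $D_h$ if $D$ is a coset of $H_g$. It follows that $A\cap D_g$ is invariant under $\langle g\rangle+pL$. This set is nonempty because $T$ is spread.

Finally, $L+pG=G$, so $[G:L]$ is prime to $p$. Hence $L\cap pG=pL$, and $\langle g\rangle+pL=H_g\cap L$. ∎

Peng [8] proved that $c_0(C_p^2)=2p-1$. Aperiodic sequences are regular by (F1), so $\mathsf a(C_p^2)\le2p-2$.

**Proposition 7.** *For every prime $p$ and every $n\ge1$, we have $\mathsf a(C_p\oplus C_{np})\le np+2p-4$.*

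*Proof.* We use induction on $n$. The case $n=1$ follows from Peng's theorem. Suppose that $n\ge2$ and that $R$ is aperiodic with $|R|\ge m+2p-3$. By (F1), at least $2p-1$ terms lie outside each hyperplane.

List the terms outside $pG$ so that those in any one hyperplane are consecutive. Deal them alternately to two sequences $R_1,R_2$, and add $R_{pG}$ to $R_1$. The terms outside a given hyperplane form two runs of the list, with lengths $l_1+l_2\ge2p-1$. Each $R_i$ receives at least $\lfloor l_1/2\rfloor+\lfloor l_2/2\rfloor\ge p-1$ of them. So both $R_i$ are spread.

Since $\Sigma(R_1)+\Sigma(R_2)\ne G$, we have
$$|\Sigma(R_1)|+|\Sigma(R_2)|\le pm<p(|R|-2p+4).$$
Thus Lemma 6 applies to one of the $R_i$ and gives $T,H,L$. The sequence $U=RT^{-1}$ contains the other $R_i$, so it is spread. Also $\Sigma(U)+(H\cap L)\ne G$, since $\Sigma(R)$ contains a translate of this set.

Let $K\supseteq H\cap L$ be the stabilizer of that set. At most $[G:K]-2$ terms of $U$ lie outside $K$, so $K$ is not a hyperplane. Since $[K+L:K]$ divides $p$, the subgroup $K+L$ is proper. Its index $e\ge2$ is prime to $p$, so $K+L\cong C_p\oplus C_{dp}$ with $n=de$.

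All terms of $T$ lie in $L$. Hence
$$|R|\le\mathsf a(C_p\oplus C_{dp})+ep-2.$$
For $d=1$, this is at most $m+2p-4$ by Peng's theorem. For $d\ge2$, it is at most $(d+e)p+2p-6\le m+2p-6$ by induction. Both contradict the choice of $R$. ∎

**Proof of Theorem 4.** The bound $c_0(G)\ge m+2p-3$ is [4, Lemma 2.3]. Conversely, let $S$ be regular with $|S|\ge m+2p-3$. Since $\mathsf D(G)=m+p-1$ [5, Theorem 5.8.3], zero is a nonempty subsum of $S$.

By Proposition 7, the stabilizer $L$ of $\Sigma(S)$ is nontrivial. If $L\ne G$, then $p\le|L|\le m$, and regularity and (F2) give
$$|S|\le|L|+pm/|L|-3\le m+p-3,$$
a contradiction. So $\Sigma(S)=G$. ∎

## 4. Proof of Theorem 1

Put $\beta=\mathsf b(C_m)+\mathsf b(C_p)$. Lemma 5 gives $\beta\le2m+2p-6$. If $n=2$ and $p>100$, the results of [3, 6] quoted above give
$$\beta>6p-2\sqrt{2p+1}-2\sqrt{p+1}-3>6p-5.05\sqrt p-1>5.4p.\tag{3}$$

**Lemma 8.** *Suppose that $h_1^{v_1}h_2^{v_2}g^v$ is bad, that $\langle h_1\rangle=\langle h_2\rangle$ has order $m$, and that $v\ge p$. Then $v_1+v_2+v\le2m-5$.*

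*Proof.* Let $s=\lfloor v/p\rfloor\ge1$. The elements $-v_1h_1-jpg$ with $0\le j\le s$ are distinct. They lie in one coset of $pG=\langle ph_2\rangle$ inside $\langle h_2\rangle$, and none lies in $\Sigma(h_2^{v_2})$.

So there are $s+1$ integers strictly between $v_2$ and $m$ that are congruent modulo $p$. Thus $v_2\le m-sp-2$, and the same bound holds for $v_1$. Adding $v\le sp+p-1$ finishes the proof. ∎

**Proposition 9.** *Let $S$ be bad with $k\ge3$ blocks.*

*(a) If $n\ge3$, or if $n=2$ and $p>100$, then $|S|\le\max\{2m-3,\beta\}$.*

*(b) If $n=2$, then $|S|\le6p-6$.*

*Proof.* We use induction on $n$. We may assume that
$$\mathsf b(C_p\oplus C_{dp})\le2dp+2p-6\qquad(1\le d<n).\tag{4}$$
For $d=1$, this follows from $\mathsf b(C_p^2)=2\mathsf b(C_p)$. For $d\ge2$, it follows from the induction hypothesis, since two blocks have total length at most $2dp-2$.

Let $S$ be a counterexample to (a) or (b). In every case, using (3) where needed,
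$$|S|\ge2m-2,\qquad|S|>\beta,\qquad|S|>m+3p-6.\tag{5}$$
Let $g^v$ be a shortest block, and put $R=Sg^{-v}$.

**Step 1: $|R|\le m+2p-4$.**

Let $L$ be the stabilizer of $\Sigma(R)$, so that $g\notin L$. Let $t$ be the number of terms of $R$ outside $L$. If $S_L$ is empty, then $|R|=t\le\mathsf a(G)$, and Proposition 7 gives the claim. Otherwise $v\le\exp(L)-1$, so
$$|S|\le\mathsf b(L)+\exp(L)-1+t,\qquad t\le\mathsf a(G/L).$$
We show that each possibility for $L$ then contradicts (5).

*Case 1: $L$ is noncyclic.* Then $L\cong C_p\oplus C_{dp}$ with $n=de$ and $e\ge2$. By (4), $|S|\le3dp+2p+e-9$. For $d=1$, this is at most $m+3p-7$. For $d\ge2$, it is at most $4dp+e-9\le2m-7$.

*Case 2: $L$ is cyclic of order $l<p$.* Then $p\ge3$, $l\mid n$ and $G/L\cong C_p\oplus C_{m/l}$. Proposition 7 gives $|S|\le3l+m/l+2p-8$. This is at most $m+3p-8$, because $m-m/l\ge(l-1)p\ge3l-p$.

*Case 3: $L$ is cyclic of order $l$ with $p\le l\le m/2$.* Then $|S|\le3l+pm/l-6$, which equals $m+3p-6$ when $l=p$. If $l>p$, then $n\ge4$ or $p=2$, so $m\ge4p-6$. The value of the bound at $l=m/2$ is then $3m/2+2p-6\le2m-3$, and convexity in $l$ gives the contradiction.

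*Case 4: $L$ is cyclic of order $m$, and $v<p$.* Here $t\le p-2$. So every block outside $L$ has length less than $p$, and $|S_L|\ge2m-2p+1>m$. By Lemma 5, $\Sigma(S_L)=L$. Hence no subsequence of $SS_L^{-1}$ that contains a whole block has its sum in $L$.

It follows that each nonzero coset of $L$ contains fewer than $p$ terms. Otherwise we could choose $p$ of them including a whole block. It also follows that the image of $SS_L^{-1}$ in $G/L\cong C_p$ is bad. Thus $|S|\le\beta$.

*Case 5: $L$ is cyclic of order $m$, and $v\ge p$.* Since $t\le p-2<v$, we have $t=0$.

If $k\ge4$, delete a shortest block from $R$. The remainder is at least half of $S$, and its sums do not cover $L$. Lemma 5 gives $|S|\le2(m-2)$.

If $k=3$, then either Lemma 8 applies or some term of $R$ has order at most $m/2$. In the latter case $|S|\le(m-1)+2(m/2-1)=2m-3$.

This proves Step 1. Since $|S|\le\frac32|R|$, it also proves (b). From now on we are in case (a).

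**Step 2: all terms have order $m$, and $k=3$.**

Step 1 gives $v\ge m-2p+2$ if $n\ge3$, and $v>1.4p$ if $n=2$. In either case, $v$ is at least as large as every proper divisor of $m$. So every term $g_i$ has order $m$ and multiplicity $v_i\ge p$. In particular, $\langle g_i\rangle$ is a hyperplane and $pg_i$ generates $pG$.

Suppose that $k\ge4$. Then $|S|\le\frac43(m+2p-4)$, which contradicts (5) and (3) unless $n=3$.

Let $n=3$. For distinct $i,j,l$, we have $\{0,pg_i\}+\{0,pg_j\}=pG$. Hence
$$\Sigma(g_i^pg_j^pg_l^{p-1})\supseteq\langle g_l\rangle .$$
As $S$ is bad and $k\ge4$, the hyperplanes $\langle g_i\rangle$ must be pairwise distinct.

Order the blocks so that $v_1\ge\dots\ge v_k$. After removing $g_1^pg_2^pg_3^{p-1}$ and the last block, at least $p-1$ terms remain outside $\langle g_3\rangle$. For $k\ge5$, use the fourth block. For $k=4$, use $v_1+v_2\ge|S|/2\ge3p-1$. By (F2), $\Sigma(Sg_k^{-v_k})=G$, a contradiction.

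**Step 3: a matrix attached to the three blocks.**

By Lemma 8, the three hyperplanes $\langle g_i\rangle$ are distinct. So the vectors $x\in\mathbb F_p^3$ with $\sum x_jg_j\in pG$ form a line, spanned by a vector with no zero coordinate.

Write $v_i=c_ip-a_i$ with $1\le a_i\le p$, so that $c_i\le n$. Let $M$ be the unique $3\times3$ integer matrix with entries in $[1,p]$ and diagonal $(a_1,a_2,a_3)$ whose rows reduce to vectors on that line.

Put $\varepsilon_{ij}=1$ if $M_{ij}<a_j$, and $\varepsilon_{ij}=0$ otherwise. Set
$$E=\sum_{i\ne j}\varepsilon_{ij}\le6,\qquad c=\sum_i c_i,\qquad \tau=\sum_i a_i,$$
so that $|S|=cp-\tau$. All $2\times2$ minors of $M$ are divisible by $p$. Hence
$$\varepsilon_{ij}=\varepsilon_{ji}=1\ \Longrightarrow\ a_ia_j>a_ia_j-M_{ij}M_{ji}\ge p.\tag{6}$$

Let $\{i,j,l\}=\{1,2,3\}$. For $1\le s\le c_j-\varepsilon_{ij}$ and $1\le s'\le c_l-\varepsilon_{il}$, the sequence
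$$g_i^{v_i}\,g_j^{sp-M_{ij}}\,g_l^{s'p-M_{il}}$$
is a subsequence of $S$. Its sum is $u+s\,pg_j+s'pg_l$ for a fixed $u\in pG$. None of these sums is zero. The pigeonhole principle in $pG\cong C_n$ therefore gives $c_j+c_l-\varepsilon_{ij}-\varepsilon_{il}\le n$. Summing over $i$, we obtain
$$2c\le3n+E.\tag{7}$$

**Step 4: the case $n\ge3$.**

Since $\tau\ge3$ and $|S|\ge2m-2$, we have $c\ge2n+1$. Then (7) forces $n\in\{3,4\}$, $c=2n+1$ and $E\ge n+2$. Thus $|S|=2m+p-\tau$ and $\tau\le p+2$.

Since $E\ge5$, the rows of $M$ are distinct, and so they differ in every column. Consequently $a_j\ge1+\sum_i\varepsilon_{ij}$. This gives $\tau\ge3+E\ge8$, so $p\ge7$. Moreover, (6) applies to at least two of the three pairs $\{i,j\}$.

- If $p\ge11$, then (6) gives $\tau\ge a_i+24/a_i>9$ for some $i$. Apply (1) with $a=7$ to $C_m$ and with $a=4$ to $C_p$. Since $m\le4p$, we get
$$2m+2p-\beta\le7+\frac{4p+7}{7}+4+\frac{p+3}{4}<p+11.$$
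Thus $|S|\le2m+p-10\le\beta$, contrary to (5).
- If $p=7$ and $n=3$, then (1) with $a=b=5$ and with $a=b=3$ gives $\beta\ge32+8$. As $|S|=49-\tau>\beta$, we get $\tau=8$, and the $a_i$ are $3,3,2$ in some order. Only one pair has product greater than $7$, a contradiction.
- If $p=7$ and $n=4$, then $E=6$ and $\tau\le9$. So all $a_i=3$, and each column is a permutation of $(1,2,3)$. The columns are proportional modulo $7$ and have the same nonzero sum, so they are equal. This is impossible, since each has its entry $3$ on the diagonal.

**Step 5: the case $n=2$, $p>100$.**

By (3), (5) and (7), we have $c=E=6$ and $\tau<5.05\sqrt p$.

Suppose first that $\det M\ne0$. Since $M$ has rank at most one modulo $p$, we have $p^2\mid\det M$. A $3\times3$ determinant with entries in $[0,1]$ has absolute value at most $2$. Scaling the columns gives $p^2\le2a_1a_2a_3$. Hence $\tau\ge3(p^2/2)^{1/3}>5.1\sqrt p$, a contradiction.

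So $M$ is singular, and by (6) it has rank two. Its adjugate is $\kappa\gamma\alpha^{\mathsf T}$, where $\alpha,\gamma$ are primitive integer vectors with $\alpha^{\mathsf T}M=0$ and $M\gamma=0$, and $\kappa$ is a positive multiple of $p$.

The diagonal of the adjugate is positive by (6), and $M$ has positive entries. After relabelling and a common change of sign, we may therefore write
$$\alpha=(\alpha_1,\alpha_2,-\alpha_3),\qquad\gamma=(\gamma_1,\gamma_2,-\gamma_3),$$
with all $\alpha_i,\gamma_i>0$.

Each column of $M$ has its strict maximum on the diagonal. The equations $\alpha_3M_{3j}=\alpha_1M_{1j}+\alpha_2M_{2j}$ thus give $\max(\alpha_1,\alpha_2)<\alpha_3<\alpha_1+\alpha_2$. In particular, $\alpha_1,\alpha_2\ge2$.

Put $\mu=\kappa\alpha_3\gamma_3=a_1a_2-M_{12}M_{21}$. Then $a_1+a_2\ge2\sqrt\mu$, and
$$\mu a_3=\kappa\sum_{i,j\le2}\alpha_i\gamma_jM_{ij}\ge2p(a_1+a_2).$$
Hence $\tau\ge2\sqrt\mu\,(1+2p/\mu)\ge4\sqrt{2p}>5.05\sqrt p$, a contradiction. ∎

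**Proof of Theorem 1.** The lower bound is (2). A bad sequence with at most two blocks has length at most $2m-2$. Equality holds exactly for the sequences $g^{m-1}h^{m-1}$ in the theorem, because $-(m-1)g=g$ and $\Sigma(h^{m-1})=\langle h\rangle$. Proposition 9(a) now gives the formula and the extremal sequences. If $n\ge p$, then (1) and Lemma 5 give $\beta\le(2m-2p-1)+(2p-3)<2m-2$.

For the exception, write $C_7\oplus C_{14}=C_7^2\oplus C_2$. Let $x_1,x_2$ be a basis of $C_7^2$, and put $x_3=-4x_1-2x_2$ and $g_i=(x_i,1)$. Consider $S=g_1^{10}g_2^{10}g_3^{10}$.

The multiplicity vector of a zero-sum subsequence is a multiple of $(4,2,1)$ modulo $7$. If one entry is $10$, the vector is $(10,5,6)$, $(6,10,5)$ or $(5,6,10)$. Each has odd total, so the $C_2$-coordinate of the sum is nonzero. Thus $S$ is bad and $\mathsf N(C_7\oplus C_{14})\ge31$. By (1), the formula would give at most $29$. ∎

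## 5. Proof of Theorem 2

Now let $G$ be arbitrary. Call a set $B\subseteq G$ *irredundant* if $g\notin\langle B\setminus\{g\}\rangle$ for all $g\in B$. For such a set, $\prod_{g\in B}g^{\operatorname{ord}(g)-1}$ is bad. The lower bound in Theorem 2 therefore follows from part (b) of the next lemma.

**Lemma 10.** *(a) If $B$ is irredundant and all its elements have order at least $x$, where $0<x\le m$, then $|B|\le\rho+1+\log_2(m/x)$.*

*(b) The maximum of $\sum_{g\in B}(\operatorname{ord}(g)-1)$ over irredundant sets $B$ is $\Lambda(G)$.*

*Proof.* Let $B$ be irredundant and put $L=\langle B\rangle$. For each $g\in B$, choose a prime $p$ and a nonzero homomorphism $\chi_g:L\to\mathbb F_p$ vanishing on $B\setminus\{g\}$. This partitions $B$ into sets $B_p$. The maps $\chi_g$ with $g\in B_p$ are linearly independent, so $|B_p|\le r_p$.

Call a prime $p\mid m$ *full* if $|B_p|=r_p$. In that case these maps span $\operatorname{Hom}(L,\mathbb F_p)$. Every element of $B\setminus B_p$ then lies in $pL$, so its order divides $m/p$. If there are $f$ full primes, it follows that $|B|\le\rho+f$ and that all orders are at most $m/2^{f-1}$. This proves (a).

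Next we show that $w=m^{-1}\sum_{g\in B}\operatorname{ord}(g)$ is at most $\lambda$. Note that $\max(\rho,r)\le\lambda$.

- If $f=0$, then $w\le\rho$.
- If $f\ge2$, then $w\le(\rho+f)/2^{f-1}\le(\rho+2)/2\le\max(\rho,r)$.
- If $p$ is the only full prime, then $w\le r_p+(\rho+1-r_p)/p$. When $r_p=r=\rho$, this is $r+1/p\le\lambda$. Otherwise it is at most $(\rho+1+r_p)/2\le\max(\rho,r)$.

Hence $\sum_{g\in B}(\operatorname{ord}(g)-1)\le w(m-1)\le\lambda(m-1)$.

For equality, choose a basis $e_{p,0},\dots,e_{p,r_p-1}$ of each Sylow subgroup, with $e_{p,0}$ of maximal order. Put $e=\sum_pe_{p,0}$.

If $\rho>r$, take all $\rho$ elements $e+e_{p,i}$ with $i\ge1$. Each has order $m$ and is the only one with nonzero $e_{p,i}$-coordinate.

Otherwise, let $p$ be the least prime with $r_p=r$. Take $e$ and the elements $e+e_{p,i}$ with $1\le i<r$. These have order $m$ and are independent modulo $pG$, which settles the case $\rho=r-1$.

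If $\rho=r$, there is one other prime $q$ with $r_q=2$, and we add the element $pe+e_{q,1}$. It lies in $pG$, has order $m/p$, and is the only chosen element with nonzero $e_{q,1}$-coordinate. The total is $r(m-1)+m/p-1=\Lambda(G)$. ∎

**The upper bound.** Let $S=\prod g_i^{v_i}$ be bad. Let $\prod g_i^{z_i}$ be a maximal zero-sum subsequence, possibly empty, of $\prod g_i^{\lceil3v_i/4\rceil}$. Its complement there is zero-sum free, so
$$\sum_i(\lceil3v_i/4\rceil-z_i)\le\mathsf D(G)-1.$$
Put $I=\{i:z_i\ge v_i/2\}$. For $i\notin I$, the $i$-th summand exceeds $v_i/4$. Thus
$$\sum_{i\notin I}v_i\le4(\mathsf D(G)-1).\tag{8}$$

For $i\in I$, put $w_i=v_i-z_i$. Then $w_i\le z_i$ and $w_i+1>v_i/4$. We claim:

$(**)$ There is no integer relation $\sum_{i\in I}c_ig_i=0$ with $|c_i|\le w_i$ for all $i$ and $|c_j|=w_j$ for some $j$.

Indeed, adding such a vector $c$, or its negative, to $z$ would give a zero-sum subsequence containing the whole $j$-th block.

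For real $0<x\le m$, let $I_x=\{i\in I:v_i\ge x\}$ and $L=\langle g_i:i\in I_x\rangle$. Choose a minimal generating set of $L$ among these elements, and label it $g_1,\dots,g_b$. Let $o_j$ be the order of $g_j$ modulo $\langle g_1,\dots,g_{j-1}\rangle$. Then $o_j\le m$ and $\prod o_j=|L|\le m^r$.

Consider the sums
$$\sum_{j=1}^bc_jg_j+\sum_{i\in J}w_ig_i,\qquad0\le c_j<\min(o_j,w_j+1),\quad J\subseteq I_x\setminus\{1,\dots,b\}.$$
They are distinct elements of $L$. For different sets $J$ this follows from $(**)$, and for equal sets $J$ it follows from the definition of the $o_j$.

Put $y=\max(1,x/4)$, so that $y\le w_j+1$. Counting these sums gives
$$2^{|I_x|-b}\le\prod_j\max(1,o_j/y)\le\prod_j(m/y)^{\log o_j/\log m}\le(4m/x)^r .$$
The middle inequality holds because $1\le y\le m$ and $o_j\le m$. Bounding $b$ by Lemma 10(a), we get
$$|I_x|\le\rho+1+2r+(r+1)\log_2(m/x).$$
Therefore
$$\sum_{i\in I}v_i=\int_0^m|I_x|\,dx\le\Big(\rho+1+2r+\frac{r+1}{\ln2}\Big)m\le(\rho+6r)m .$$
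Together with (8), this proves Theorem 2. ∎

## 6. Proof of Theorem 3

Let $G$ be noncyclic, so that $Q=|G|/m\ge2$ and $\lambda\ge2$.

**Lemma 11.** $\mathsf a(G)\le m+Q^4$.

*Proof.* We show by induction on $j$ that an aperiodic sequence $R$ over a subgroup $H$ of order at most $2^jm$ has length at most $m+jQ^3$. Taking $j=Q$ then proves the lemma. The case $j=0$ is (F1).

Write $H=H'\oplus C_{m'}$ with $m'=\exp H$, and put $Q'=|H'|$ and $s=\exp H'$. Intersecting $H$ with a cyclic subgroup of $G$ of order $m$ shows that $Q'\le Q$. The subgroups $Z=\langle h\rangle+sH$ with $h\in H$ cover $H$. There are at most $[H:sH]=Q's\le Q^2$ of them. Each has order at most $m'$, and hence index at least $Q'$ in $H$.

For each $Z$ in turn, greedily choose a sequence $T_Z$ of fewer than $Q'$ unused terms of $R$ whose sums meet at least $Q'$ cosets of $Z$. This is possible as long as the unused terms generate $H$. At most $Q^3$ terms are used in all. If the process fails, the unused terms lie in a proper subgroup of $H$, and the induction hypothesis finishes the proof.

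Otherwise, partition the unused terms into sequences $U_Z$ over the subgroups $Z$. By (F1), $|\Sigma(U_ZT_Z)|\ge Q'(|U_Z|+1)$. Now (F3) gives $Q'm'\ge Q'\sum_Z|U_Z|$. Hence $|R|\le m+Q^3$. ∎

Call a block *long* if its length is at least $4Q$, and *short* otherwise.

**Lemma 12.** *Let $S$ be bad with $|S|\ge2m+Q^4+4Q$, and let $B$ be the set of elements in its long blocks. Then $B$ is irredundant, and the short blocks have total length at most $Q^4$. If a short block exists, then $B$ lies in a nontrivial proper subgroup.*

*Proof.* For a block $g^v$, let $L_g$ be the stabilizer of $\Sigma(Sg^{-v})$. Recall that $g\notin L_g$.

We have $|Sg^{-v}|>m+Q^4+4Q$. By (F2) and Lemma 11, more than $4Q$ terms lie in $L_g$. Lemma 5 gives $|L_g|>2Q$, so $[G:L_g]<m/2$. By (F2), more than $m/2$ terms then lie in $L_g$. Lemma 5 now gives $|L_g|>m/4$, so $[G:L_g]<4Q$.

Thus fewer than $4Q$ terms of $Sg^{-v}$ lie outside $L_g$. In particular, $B\setminus\{g\}\subseteq L_g$. This proves the first and last assertions.

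Put $K_0=G$. As long as possible, choose an element $g_i\in K_{i-1}$ from a short block, and put $K_i=K_{i-1}\cap L_{g_i}$. Then $|K_i|\le Qm/2^i$, and at most $8Qi$ terms of $S$ lie outside $K_i$.

Let $j=\lceil\log_2Q\rceil$, and note that $8Qj\le Q^4$. If the process reached $K_j$, Lemma 5 would give $|S|\le2m+Q^4$, which is false. So it stops at some $i<j$. All short blocks then lie outside $K_i$, and their total length is at most $Q^4$. ∎

**Proof of Theorem 3.** By Lemmas 10 and 12, every bad sequence satisfies $|S|<2m+Q^4+4Q$ or $|S|\le\Lambda(G)+Q^4$. Since $\Lambda(G)\ge2m-2$, we obtain $\mathsf b(G)\le\Lambda(G)+2Q^4$.

Suppose that $p^2\mid n_{r-1}$ for some prime $p$. Replacing $C_{n_{r-1}}$ by its subgroup of index $p$ gives a proper subgroup $H$ with the same exponent and the same Sylow ranks. So $H$ has a bad sequence of length $\Lambda(G)$. Appending one term outside $H$ keeps it bad. Hence $\mathsf b(G)>\Lambda(G)$.

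Finally, let $n_{r-1}$ be squarefree and $m\ge3Q^5$. If $\lambda=2$, then $G=C_p\oplus C_m$ with $p=Q$ prime, and Theorem 1 applies. Otherwise $\lambda\ge2+1/Q$. A longest bad sequence $S$ then satisfies
$$|S|\ge\Lambda(G)>\lambda(m-1)-1\ge2m+Q^4+4Q.$$
By Lemmas 10 and 12, it suffices to show that $S$ has no short block.

Suppose it has one. Then $|S|\le\Lambda(L)+Q^4$ for some nontrivial proper subgroup $L$. We claim that
$$\Lambda(L)\le(\lambda-1/Q)(m-1).$$
Write $\lambda_L,\rho_L$ for the parameters of $L$, and note that $\lambda_L\le\rho_L+1\le\lambda+1$.

If $\exp L\le m/2$, then $\Lambda(L)\le(\lambda+1)(m-1)/2\le(\lambda-\frac12)(m-1)$, as required.

If $\exp L=m$, take a cyclic subgroup $C\le L$ of order $m$. It is a direct summand of $G$, so $G=G'\oplus C$ and $L=(L\cap G')\oplus C$. Since $G'$ has squarefree exponent and $L\cap G'\ne G'$, we get $\rho_L\le\rho-1$. If $\rho\le r$, then $\lambda_L\le\rho\le\lambda-1/Q$. If $\rho>r$, then $\lambda_L\le\max(r+\frac12,\rho-1)\le\lambda-\frac12$. This proves the claim.

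It follows that
$$|S|\le\lambda(m-1)-(m-1)/Q+Q^4<\lambda(m-1)-1,$$
a contradiction. Hence $\mathsf b(G)=\Lambda(G)$. ∎
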